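\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}

\begin{center}
{\bf\Large On Commutative Polarizations of Nilradicals:\\[4pt]
a Proof by a Quarter Turn}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{INTRODUCTION}

Let $k$ be a field of characteristic zero and $M$ a Lie algebra of finite
dimension over $k$, with index $i(M)$. A commutative subalgebra of $M$ has
dimension at most $\frac12(\dim M+i(M))$. One that reaches this bound is called
a commutative polarization (CP), and a CP-ideal if it is also an ideal. We give
a short proof of Theorem 6.2 of Elashvili and Ooms [EO], which we take as the
main result of their paper: in types $A_r$ and $C_r$ the nilradical $N$ of every
parabolic subalgebra has a CP-ideal, and $i(N)$ is given by a closed formula in
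the sizes of the blocks.

We know of three earlier proofs. In [EO] one writes down an ideal $P$ and a
functional, and shows coefficient by coefficient that $P$ is its own orthogonal.
This takes two cases in type $A$ and a separate calculation with root vectors in
type $C$. Panyushev [P2] recovers the CP-ideals within a classification for all
simple Lie algebras, which rests on the Kostant cascade and on Joseph's index
formula [J]. The third proof is implicit in recent work of Coll [C, \S2.1] on
Lie poset algebras. It passes from type $A$ to type $C$ by an involution, and
needs two inductions on posets: the one behind the index formula of Coll, Mayers
and Russoniello [CMR], and another to find an invariant regular functional.

Our proof is a count of matrix entries. In type $A$ the elements of $N$ are the
matrices supported on a staircase diagram. For each $v$, strike out the shorter
of row $v$ and column $v$ of the diagram. If $\mu$ cells are struck out, a
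commutative ideal of codimension $\mu$ remains. Now a quarter turn of the matrix
lays row $v$ on column $v$, so $\mu$ is also the size of the overlap of the
diagram with its quarter turn. The key observation is that the two overlaps, one
for each direction of turning, are exactly the equations of the stabilizer of the
antidiagonal functional (Lemma 2.1). That stabilizer therefore has codimension
$2\mu$, which forces the ideal to be a CP. In type $C$ both codimensions are
halved (Theorem 2.2).

Thus one bracket identity serves for both types. No induction, generic
functional or previously known index formula is used, and the orthogonal of the
ideal is never computed. Section 1 fixes the notation, section 2 contains the
argument, and in section 3 we read off the theorem of Elashvili and Ooms with
both of its formulas (Theorem 3.1). The ingredients taken from earlier work are
listed in Remark 2.3.

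\head{1. PRELIMINARIES}

For $g\in M^\ast$ the stabilizer $M(g)$ is the radical of the alternating form
$B_g(x,y)=g([x,y])$. The index $i(M)$ is the least value of $\dim M(g)$, and the
functionals that attain it are called regular.

{\bf DEFINITION 1.1} \ A CP of $M$ is a commutative subalgebra of dimension
$\frac12(\dim M+i(M))$. Equivalently, it is a commutative subalgebra which is
maximal isotropic for $B_g$ whenever $g$ is regular.

{\bf LEMMA 1.2} \ Let $P$ be a commutative subalgebra of codimension $d$ in $M$.
If $M(f)$ has codimension $2d$ for some $f\in M^\ast$, then $i(M)=\dim M-2d$ and
$P$ is a CP.

{\it Proof.} \ Extend a basis of $P$ to a basis of $M$. For any $g$, the nonzero
entries of the matrix of $B_g$ are covered by $d$ rows and $d$ columns, so $B_g$
has rank at most $2d$. This rank is attained at $f$. Hence $i(M)=\dim M-2d$, and
$\dim P=\frac12(\dim M+i(M))$. \hfill$\Box$

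We work with $n\times n$ matrices and put $v'=n+1-v$. A cell is a position
$c=(i,j)$. We write $x_c$ for the entry of $x$ at $c$, and $E_c$ for the
corresponding matrix unit. The cells $(v,v')$ form the antidiagonal, and from
now on
\[
f(x)=\sum_{v=1}^n x_{vv'} .
\]
Restrictions of $f$ are also written $f$. The quarter turn $\rho$ of the square,
its inverse, and the reflection $\tau$ in the antidiagonal are
\[
\rho(i,j)=(j',i),\qquad \rho^{-1}(i,j)=(j,i'),\qquad \tau(i,j)=(j',i').
\]
Note that $\tau\rho=\rho^{-1}\tau$.

{\bf DEFINITION 1.3} \ A diagram is a set $S$ of cells $(i,j)$ with $i<j$ which
is closed under moving up and moving right. Let $N_S$ be the Lie algebra of
matrices supported on $S$. If $S$ has $a_v$ cells in column $v$ and $b_v$ cells
in row $v$, we put
\[
\mu=\sum_{v=1}^n\min(a_v,b_v).
\]

The $a_v$ increase weakly with $v$ and the $b_v$ decrease weakly. The space
$N_S$ is stable under multiplication on either side by upper triangular
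matrices.

Finally, suppose $n=2r$. Put $\varepsilon_v=1$ for $v\le r$ and
$\varepsilon_v=-1$ for $v>r$, and let $\Omega=\sum_v\varepsilon_vE_{vv'}$. The
symplectic Lie algebra of the form $\Omega$ is the fixed algebra of the
involution $\sigma(x)=-\Omega^{-1}x^t\,\Omega$. Since
$\sigma(E_{ij})=-\varepsilon_i\varepsilon_jE_{j'i'}$, we have
\[
\sigma(E_c)=\pm E_{\tau c},\quad\mbox{with the sign $+$ on the antidiagonal.}
\tag{$\ast$}
\]
In particular $f\circ\sigma=f$. A superscript $\sigma$ will denote fixed points.

\head{2. CP-IDEALS IN THE LIE ALGEBRA OF A DIAGRAM}

{\bf LEMMA 2.1} \ Let $S$ be a diagram. The sets $Z_1=S\cap\rho S$ and
$Z_2=S\cap\rho^{-1}S$ are disjoint, each has $\mu$ cells, and
\[
N_S(f)=\{x\in N_S\mid x\mbox{ vanishes on }Z_1\cup Z_2\}.
\]

{\it Proof.} \ The half turn $\rho^2$ carries $S$ below the main diagonal, so
$S\cap\rho^2S=\emptyset$. Hence $Z_1$ and $Z_2$ are disjoint. In column $v$ the
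sets $S$ and $\rho S$ occupy the top $a_v$ and the top $b_v$ cells respectively.
So $Z_1$ has $\mu$ cells, and so has $Z_2=\rho^{-1}Z_1$.

For $x\in N_S$ and $c=(i,j)\in S$,
\[
f([x,E_c])=x_{j'i}-x_{ji'}=x_{\rho c}-x_{\rho^{-1}c}.
\]
The cells $\rho c$ and $\rho^{-1}c$ differ by a half turn, so at most one of
them lies in $S$. The difference therefore vanishes if and only if both terms
vanish. Now let $c$ run through $S$. \hfill$\Box$

{\bf THEOREM 2.2} \ Let $S$ be a diagram.
\begin{itemize}
\item[(1)] $N_S$ has a CP-ideal, and $i(N_S)=\dim N_S-2\mu$.
\item[(2)] Suppose that $n=2r$ and $\tau S=S$, and let $s$ be the number of
antidiagonal cells of $S$. Then $N_S^\sigma$ has a CP-ideal, and
$i(N_S^\sigma)=\frac12(i(N_S)+s)$.
\end{itemize}

{\bf REMARK 2.3}
\begin{itemize}
\item[a)] The two formulas are special cases of [CMR, Theorem 4] and
[C, Theorem 1.1]. The commutative ideal obtained by comparing $a_v$ with $b_v$,
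and the passage to its fixed points under $\sigma$, appear in [C, \S2.1]. Our
contribution is Lemma 2.1, which for diagrams replaces the inductions of both
papers.
\item[b)] The functional $f$ is the one attached to the Kostant cascade, and it
is also the one used in [EO]. Cells matched by a quarter turn correspond to
pairs of roots whose sum lies in the cascade, as in [J] and [P2].
\item[c)] Diagrams, and symmetric diagrams, are the usual description of the
ad-nilpotent ideals of a Borel subalgebra in types $A$ and $C$; see [P1]. So the
proof covers all these ideals.
\end{itemize}

{\it Proof of the theorem.} \ (1) For $0\le q\le n$ let $P_q$ consist of the
elements of $N_S$ that vanish on
\[
T_1=\{(i,j)\in S\mid j\le q\}\quad\mbox{and}\quad T_2=\{(i,j)\in S\mid i>q\}.
\]
These are the elements of block form
$\left(\begin{smallmatrix}0&\ast\\0&0\end{smallmatrix}\right)$, with diagonal
blocks of sizes $q$ and $n-q$, so $P_q$ is a commutative ideal. The sets $T_1$
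and $T_2$ are disjoint because $i<j$ on $S$. Hence
\[
\operatorname{codim}P_q=\sum_{v\le q}a_v+\sum_{v>q}b_v\ \ge\ \mu .
\tag{$\ast\ast$}
\]
Call $q$ balanced if $a_v\le b_v$ for $v\le q$ and $a_v\ge b_v$ for $v>q$. Such
a $q$ exists, since $a_v-b_v$ increases weakly, and it gives equality in
$(\ast\ast)$. By Lemma 2.1 the stabilizer $N_S(f)$ has codimension $2\mu$. Now
apply Lemma 1.2.

(2) Here $b_v=a_{v'}$, so $q=r$ is balanced. By $(\ast)$, we obtain coordinates
on $N_S^\sigma$ by taking one entry from each $\tau$-orbit in $S$. The
reflection $\tau$ exchanges $T_1$ with $T_2$ and $Z_1$ with $Z_2$. Therefore the
commutative ideal $P_r^\sigma$ has codimension $\mu/2$ in $N_S^\sigma$, and
$N_S(f)^\sigma$ has codimension $\mu$. The latter space is the stabilizer of $f$
in $N_S^\sigma$, because
\[
f([x,y+\sigma y])=2f([x,y])\qquad(x\in N_S^\sigma,\ y\in N_S).
\]
By Lemma 1.2, $P_r^\sigma$ is a CP-ideal and
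\[
i(N_S^\sigma)=\tfrac12(\dim N_S+s)-\mu=\tfrac12(i(N_S)+s).\tag*{$\Box$}
\]

{\bf EXAMPLES 2.4} \ Let $S$ consist of the cells above diagonal blocks of sizes
$(2,3,1)$ on the left and $(1,1,2,1,1)$ on the right. We mark $Z_1$ by
$\bullet$ and $Z_2$ by $\circ$. The other cells of $S$, marked $\ast$, give a
basis of the stabilizer.
\[
\begin{pmatrix}
\cdot&\cdot&\bullet&\bullet&\bullet&\ast\\
\cdot&\cdot&\ast&\ast&\ast&\ast\\
\cdot&\cdot&\cdot&\cdot&\cdot&\circ\\
\cdot&\cdot&\cdot&\cdot&\cdot&\circ\\
\cdot&\cdot&\cdot&\cdot&\cdot&\circ\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{pmatrix}
\qquad\qquad
\begin{pmatrix}
\cdot&\bullet&\bullet&\bullet&\bullet&\ast\\
\cdot&\cdot&\bullet&\bullet&\ast&\circ\\
\cdot&\cdot&\cdot&\cdot&\circ&\circ\\
\cdot&\cdot&\cdot&\cdot&\circ&\circ\\
\cdot&\cdot&\cdot&\cdot&\cdot&\circ\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{pmatrix}
\]
On the left $\mu=3$, the index is $5$, and $P_2$ is a CP-ideal. On the right
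$\mu=6$, the index is $2$, and $P_2$, $P_3$, $P_4$ are CP-ideals. Of these only
$P_3$, which cuts through the middle block, is stable under $\sigma$. This is
why we do not require $q$ to be the end of a block.

\head{3. NILRADICALS OF PARABOLIC SUBALGEBRAS\\ IN TYPES A AND C}

Let $k$ be algebraically closed. We recall the standard description of parabolic
subalgebras [B, \S13]. Write $L=\mathrm{sl}(V)$ with $n=\dim V=r+1$ in type
$A_r$, and $L=\mathrm{sp}(V)$ with $n=\dim V=2r$ in type $C_r$. A parabolic
subalgebra $\pi$ of $L$ is the stabilizer of a flag
\[
0=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=V,
\]
where $F_t^\perp=F_{m-t}$ in the symplectic case. Its nilradical consists of the
$x\in L$ with $xF_t\subset F_{t-1}$ for $1\le t\le m$. Its type is
$(p_1,\dots,p_m)$, where $p_t=\dim F_t/F_{t-1}$.

{\bf THEOREM 3.1} \ [EO, Theorem 6.2] \ Let $N$ be the nilradical of a parabolic
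subalgebra of type $(p_1,\dots,p_m)$ in a simple Lie algebra of type $A_r$ or
$C_r$. Then $N$ has a CP-ideal, and its index is as follows.
\begin{itemize}
\item[(1)] In type $A_r$, let $p$ be a partial sum $p_1+\dots+p_\ell$ nearest to
$n/2$. Then
\[
i(N)=2p(n-p)-\frac12\Big(n^2-\sum_{t=1}^mp_t^2\Big).
\]
\item[(2)] In type $C_r$, let $\ell=\lfloor m/2\rfloor$. Then
\[
i(N)=\frac12\sum_{t=1}^{\ell}p_t(p_t+1).
\]
\end{itemize}

{\bf REMARK 3.2} \ According to [EO, Remark 6.3], formula (2) goes back to
earlier work of Elashvili, and both formulas can also be derived from
[J, Proposition 2.6].

{\it Proof of the theorem.} \ We may assume $m\ge2$, since otherwise $N=0$ and
both formulas give $0$. Let $S$ be the diagram of all cells above the diagonal
blocks of sizes $p_1,\dots,p_m$. Take a basis adapted to the flag, with Gram
matrix $\Omega$ in type $C_r$. Then $N=N_S$ in type $A_r$. In type $C_r$ we have
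$p_t=p_{m+1-t}$, so $\tau S=S$, and $N=N_S^\sigma$. Theorem 2.2 provides the
CP-ideals, and it remains to evaluate its formulas.

(1) The difference $a_v-b_v$ is constant on each block, so some partial sum
$q=p_1+\dots+p_t$ is balanced. For every partial sum $q$ the ideal $P_q$ fills
a whole rectangle and has dimension $q(n-q)$, which is largest at $q=p$. By
$(\ast\ast)$, this largest value is $\dim N_S-\mu$. Hence
\[
i(N_S)=2p(n-p)-\dim N_S,\qquad\mbox{where}\quad
\dim N_S=\frac12\Big(n^2-\sum_{t=1}^mp_t^2\Big).
\]

(2) By symmetry $p=p_1+\dots+p_\ell$ is a partial sum nearest to $n/2$. The
number $n-2p$ is the size of the middle block if $m$ is odd, and is $0$ if $m$
is even. So (1) gives
\[
i(N_S)=\frac12\Big(\sum_{t=1}^mp_t^2-(n-2p)^2\Big)=\sum_{t=1}^{\ell}p_t^2 .
\]
The cell $(v,v')$ lies in $S$ exactly when $v\le p$, so $s=p_1+\dots+p_\ell$.
Therefore
\[
i(N)=\frac12\big(i(N_S)+s\big)=\frac12\sum_{t=1}^{\ell}p_t(p_t+1).\tag*{$\Box$}
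\]

\head{REFERENCES}

\begin{list}{}{\setlength{\leftmargin}{1.6cm}\setlength{\labelwidth}{1.4cm}}
\item[{[B]}] N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitre VIII,
Hermann, Paris, 1975.
\item[{[C]}] V. E. Coll, Jr., A combinatorial index formula for type C Lie poset
algebras of arbitrary height, arXiv:2612.06536 (2026).
\item[{[CMR]}] V. E. Coll, Jr., N. W. Mayers and N. V. Russoniello, The index of
nilpotent Lie poset algebras, {\it Linear Algebra Appl.} {\bf 605} (2020),
118--129.
\item[{[EO]}] A. G. Elashvili and A. I. Ooms, On commutative polarizations,
{\it J. Algebra} {\bf 264} (2003), 129--154; arXiv:math/0302229.
\item[{[J]}] A. Joseph, A preparation theorem for the prime spectrum of a
semisimple Lie algebra, {\it J. Algebra} {\bf 48} (1977), 241--289.
\item[{[P1]}] D. I. Panyushev, Ad-nilpotent ideals of a Borel subalgebra:
generators and duality, arXiv:math/0303107 (2003).
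\item[{[P2]}] D. I. Panyushev, Commutative polarisations and the Kostant cascade,
{\it Algebr. Represent. Theory}, doi:10.1007/s10468-022-10118-5;
arXiv:2108.07750.
\end{list}

\end{document}
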